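\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathsf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large deviations and gradient flows in rough potentials]{From large deviations to Wasserstein gradient flows in rough potentials}
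\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider independent Brownian particles in a potential $\Psi$ on $\R^d$. For small time steps, the large deviation rate functional of their empirical measure is described, in the sense of $\Gamma$-convergence, by the Jordan--Kinderlehrer--Otto functional. Erbar, Maas and Renger proved this for semiconvex $\Psi\in C^2$ and initial measures of finite Fisher information. We remove the convexity and Fisher information assumptions, and we find the regularity threshold for $\Psi$. The expansion holds for every initial measure of finite free energy if $\Psi$ is locally bounded, is not too negative at infinity, and lies locally in the little Besov space $b^{1/2}_{2d,\infty}$. This covers H\"older potentials of any order above $1/2$ and drifts in $L^d_\loc$. Counterexamples show that both exponents are sharp. In one dimension the Besov condition is necessary and sufficient.
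\end{abstract}

\maketitle

\section{Introduction}

Adams, Dirr, Peletier and Zimmer \cite{ADPZ} showed that the Wasserstein gradient flow structure of the diffusion equation can be read off from the large deviations of the underlying particle system. This paper asks how irregular the potential and the initial state may be before this connection breaks down. We begin with an informal account. Precise statements follow in Section~\ref{sec:main}.

\subsection*{The rate functional for diffusing particles}
Take $n$ independent solutions of
\begin{equation}\label{eq:SDE}
 \mathrm dX_t=-\nabla\Psi(X_t)\dd t+\sqrt2\dd W_t ,
\end{equation}
started at deterministic points whose empirical measure tends to $\rho_0$ as $n\to\infty$. The probability that the empirical measure at time $\tau$ is close to $\rho$ decays like $\exp(-nI_\tau(\rho|\rho_0))$, where
\begin{equation}\label{eq:I}
 I_\tau(\rho|\rho_0)=\min_{\gamma\in\Pi(\rho_0,\rho)}H(\gamma|\rho_{0,\tau});
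\end{equation}
see \cite{Leo07,PRV}. Here $H$ is the relative entropy, $\Pi(\rho_0,\rho)$ is the set of couplings, and $\rho_{0,\tau}$ is the law of $(X_0,X_\tau)$ when $X_0\sim\rho_0$.

\subsection*{The Jordan--Kinderlehrer--Otto functional}
The law of $X_t$ solves a Fokker--Planck equation. By \cite{JKO}, this equation is the gradient flow of the free energy $\F(\rho)=\int\rho\log\rho+\int\Psi\rho$ for the Wasserstein distance $W_2$. More precisely, its solutions are approximated by repeatedly minimising
\[
 J_\tau(\rho|\rho_0)=\frac1{2\tau}W_2^2(\rho_0,\rho)+\F(\rho)-\F(\rho_0).
\]

\subsection*{Comparing $I_\tau$ and $J_\tau$}
The connection found in \cite{ADPZ} is that $I_\tau\approx\frac12J_\tau$ for small $\tau$, in the sense that
\begin{equation}\label{eq:Gamma}
 I_\tau(\,\cdot\,|\rho_0)-\frac{W_2^2(\rho_0,\cdot\,)}{4\tau}\ \xrightarrow[\tau\to0]{\ \Gamma\ }\ \frac12\F(\,\cdot\,)-\frac12\F(\rho_0).
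\end{equation}
It was proved there for $\Psi=0$ and nearly uniform densities on an interval. Peletier, Renger and Veneroni \cite{PRV} used the fundamental solution to pass from $\Psi=0$ to $\Psi\in C_b^2$. Duong, Laschos and Renger \cite{DLR} treated a wider class of data on the line, and obtained the lower bound in all dimensions. Erbar, Maas and Renger \cite{EMR} then proved \eqref{eq:Gamma} in $\R^d$ for $\lambda$-convex $\Psi\in C^2$ and $\rho_0$ of finite Fisher information.

The recovery sequence of \cite{EMR} is obtained by running the Fokker--Planck flow from each point of a geodesic, and it depends on the Wasserstein contractivity of that flow. Later work on such expansions keeps a convexity assumption: see \cite{CT} for the next term under a curvature bound, and \cite{MTV} for metric spaces. Pal \cite{Pal} and Nenna, Pass, Pegon and Tocquec \cite{NPPT} treat other costs, with both marginals fixed, under regularity assumptions on the marginals and the Kantorovich potentials. To our knowledge, \eqref{eq:Gamma} was open for general smooth potentials, and no potential was known for which it fails.

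We show that convexity and Fisher information play no role in \eqref{eq:Gamma}. What the potential needs is slightly more than half a derivative in $L^{2d}_\loc$ (Theorem~\ref{th:main}), and this threshold is sharp (Theorem~\ref{th:sharp}).

The exponent $1/2$ has a simple heuristic explanation. A particle that travels a unit distance in time $\tau$ has speed $1/\tau$, so transport and diffusion balance at the length scale $\tau$. Oscillations of $\Psi$ of size $\alpha$ at this scale lower the effective diffusivity by an amount of order $\alpha^2$. This raises the cost by $\alpha^2/\tau$, which is negligible only if $\alpha=o(\sqrt\tau)$. The exponent $2d$ appears because a measure of finite entropy can put considerable mass into a tiny region where $\Psi$ is especially rough.

The proof rests on sharp off-diagonal asymptotics of the heat kernel, averaged over the end point (Claim~\ref{cl:kernel}). To use them, we translate the optimal map by a small vector chosen by averaging, and we let the distant particles diffuse freely.

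\subsection*{Structure of the paper}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:ingr} contains basic estimates for the heat kernel and the rate functional. The expansion is proved in Section~\ref{sec:proof} and its sharpness in Section~\ref{sec:sharp}. The appendix proves a Benamou--Brenier type inequality for rough potentials.

\section{Statement of the main results}\label{sec:main}

We write $\Ptwo(\R^d)$ for the space of probability measures with finite second moment, equipped with $W_2$. Balls are open, and $B_R=B(0,R)$. Throughout the paper, $\Psi:\R^d\to\R$ is a Borel function, $\nu=e^{-\Psi}\dd x$, and we assume that
\begin{equation}\label{eq:A}\tag{A}
 \Psi\text{ is locally bounded and }\int e^{-\kappa|x|^2}\dd\nu<\infty\text{ for some }\kappa>0 .
\end{equation}
This holds for every continuous $\Psi\ge-C(1+|x|^2)$. No upper bound on the growth of $\Psi$ is imposed.

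\subsubsection*{The free energy}
For $\rho=g\nu\in\Ptwo(\R^d)$ the free energy and the Fisher information are
\[
 \F(\rho)=\int g\log g\dd\nu,\qquad \G(\rho)=4\int|\nabla\sqrt g|^2\dd\nu .
\]
Both are $+\infty$ if $\rho$ is not absolutely continuous, and $\G(\rho)=+\infty$ if $\sqrt g\notin H^1_\loc$. By \eqref{eq:A}, $\F(\rho)+\kappa\int|x|^2\dd\rho$ is, up to a constant, a relative entropy with respect to a probability measure. Hence $\F$ is well defined with values in $(-\infty,+\infty]$, convex, and lower semicontinuous for $W_2$. The functional $\G$ is convex and weakly lower semicontinuous.

\subsubsection*{The rate functional}
We interpret \eqref{eq:SDE} as the diffusion associated with the Dirichlet form $\int|\nabla f|^2\dd\nu$ on $L^2(\nu)$. Let $P_t$ be its semigroup. By the local parabolic Harnack inequality, $P_t$ has a symmetric, continuous and strictly positive kernel $p_t(x,y)$ with respect to $\nu$ \cite{St3}. Since $\nu(B_r)\le Ce^{\kappa r^2}$, the volume test \cite[Theorem~4]{St1} gives $P_t1=1$. For $\rho_0=g_0\nu$ put
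\[
 \nu_{0,\tau}(\mathrm dx,\mathrm dy)=p_\tau(x,y)\,\nu(\mathrm dx)\,\nu(\mathrm dy),\qquad \rho_{0,\tau}=g_0(x)\,\nu_{0,\tau},
\]
and define $I_\tau$ by \eqref{eq:I}.

\subsubsection*{The regularity class}
Let $\delta_hf=f(\cdot+h)-f$. For $1\le q<\infty$ we write $\Psi\in b^{1/2}_q$ if
\[
 \|\delta_h\Psi\|_{L^q(B_R)}=o(|h|^{1/2})\quad\text{as }h\to0,\text{ for every }R>0 .
\]
This is the local little Besov space $b^{1/2}_{q,\infty}$. It contains $C^{0,\alpha}_\loc$ for every $\alpha>1/2$. Moreover,
\begin{equation}\label{eq:Sob}
 W^{1,q/2}_\loc\cap L^\infty_\loc\subset b^{1/2}_q\qquad(q\ge2).
\end{equation}
Indeed, $|h|^{-q/2}|\delta_h\Psi|^q$ is then the product of the locally equi-integrable function $(|\delta_h\Psi|/|h|)^{q/2}$ and a locally bounded factor that tends to $0$ in measure.

\begin{theorem}[Main result]\label{th:main}
Assume \eqref{eq:A} and $\Psi\in b^{1/2}_{2d}$. Then \eqref{eq:Gamma} holds in $\Ptwo(\R^d)$ for every $\rho_0\in\Ptwo(\R^d)$ with $\F(\rho_0)<\infty$. That is, for every $\rho_1\in\Ptwo(\R^d)$:
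\begin{itemize}
\item[(i)] Whenever $\rho_1^\tau\to\rho_1$ in $W_2$,
\[
 \liminf_{\tau\to0}\Big(I_\tau(\rho_1^\tau|\rho_0)-\frac{W_2^2(\rho_0,\rho_1^\tau)}{4\tau}\Big)\ge\frac12\F(\rho_1)-\frac12\F(\rho_0).
\]
This part needs only \eqref{eq:A}. If $\nu$ is finite, weak convergence of $\rho_1^\tau\in\Ptwo(\R^d)$ suffices.
\item[(ii)] There are measures $\rho_1^\tau\to\rho_1$ in $W_2$ with
\[
 \limsup_{\tau\to0}\Big(I_\tau(\rho_1^\tau|\rho_0)-\frac{W_2^2(\rho_0,\rho_1^\tau)}{4\tau}\Big)\le\frac12\F(\rho_1)-\frac12\F(\rho_0).
\]
\end{itemize}
\end{theorem}

The condition $\F(\rho_0)<\infty$ is the one under which the limit functional is defined. The next theorem concerns the condition on $\Psi$.

\begin{theorem}[Sharpness]\label{th:sharp}\leavevmode
\begin{itemize}
\item[(i)] Let $d\ge1$ and let $\Psi(x)=\psi(x_1)$ satisfy \eqref{eq:A}. Then \eqref{eq:Gamma} holds for all $\rho_0$ of finite free energy if and only if $\psi\in b^{1/2}_2$ on $\R$. If $\psi\notin b^{1/2}_2$, it fails for a compactly supported $\rho_0$ with bounded density and $\G(\rho_0)<\infty$.
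\item[(ii)] Let $d\ge2$. There is a continuous, compactly supported $\Psi$ that lies in $W^{1,q}$ for all $1\le q<d$, and hence in $b^{1/2}_q$ for all $q<2d$, with the following property. For some compactly supported $\rho_0,\rho_1$ of finite free energy,
\[
 I_\tau(\rho_1^\tau|\rho_0)-\frac{W_2^2(\rho_0,\rho_1^\tau)}{4\tau}\to+\infty\qquad\text{whenever }\rho_1^\tau\to\rho_1\text{ in }W_2 .
\]
\end{itemize}
\end{theorem}

Thus, under \eqref{eq:A}, the expansion holds if $\Psi$ is locally H\"older of order above $1/2$, or if $\nabla\Psi\in L^d_\loc$. The exponent $d$ cannot be lowered. In every dimension the expansion fails for a step function of $x_1$. It also fails for the $\frac12$-H\"older potential given by $\psi(s)=\sum_{n\ge1}2^{-n/2}\cos(2^ns)$, since Parseval's identity gives $\|\delta_h\psi\|^2_{L^2(0,2\pi)}\ge4h$ for $h=\pi2^{-n}$.

\begin{remark}
In \cite{EMR}, where $\Psi\in C^2$ is $\lambda$-convex, the rate functional is defined in the dynamic form
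\[
 \hat I_\tau(\rho_1|\rho_0)=\inf\frac1{4\tau}\int_0^1\big\|\partial_t\rho_t-\tau\Delta\rho_t-\tau\dv(\rho_t\nabla\Psi)\big\|^2_{-1,\rho_t}\dd t ,
\]
the infimum being over $2$-absolutely continuous curves from $\rho_0$ to $\rho_1$. Insert the curve of Lemma~\ref{lem:dyn} below, expand the square, and use the chain rule for $\F$ from \cite[Section~3]{EMR}. This gives $\hat I_\tau\le I_\tau$. The lower bound for $\hat I_\tau$ in \cite[Section~4.2]{EMR} uses only $\F(\rho_0)<\infty$. So for these potentials Theorem~\ref{th:main} also holds for $\hat I_\tau$, and it contains \cite[Theorem~2.2]{EMR}.
\end{remark}

\begin{remark}
For $d=1$ the two theorems characterise the admissible potentials within the class \eqref{eq:A}. For $d\ge2$ they identify the optimal exponents, but we do not have a characterisation. For instance, $|x_1|^{1/5}$ is admissible by Theorem~\ref{th:sharp}(i) and is not in $b^{1/2}_{2d}$. We also do not assert that the recovery sequence can be taken constant.
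\end{remark}

\section{Ingredients of the proof}\label{sec:ingr}

Only \eqref{eq:A} is assumed in this section.

\subsection*{The heat kernel}
Let $\n_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$, and define $k_\tau$ by
\begin{equation}\label{eq:k}
 p_\tau(x,y)=\n_\tau(y-x)\exp\Big(\tfrac12\Psi(x)+\tfrac12\Psi(y)-k_\tau(x,y)\Big).
\end{equation}
For smooth $\Psi$, the classical short-time asymptotics say that $k_\tau\to0$.

\begin{lemma}\label{lem:heat}\leavevmode
\begin{enumerate}
\item For all $v\in\R^d$ and all nonnegative $f_1,f_2\in L^2(\R^d)$,
\[
 \iint e^{-k_\tau(x,y)}\,\n_\tau(y-x-v)f_1(x)f_2(y)\dd x\dd y\le\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
\item If $\rho_0\in\Ptwo(\R^d)$ and $\F(\rho_0)<\infty$, then $\int|x-y|^2\dd\rho_{0,\tau}=O(\tau)$ as $\tau\to0$.
\item Fix $N>0$ and let $\ell_\eps(x)=\inf_{|z|\le N\eps}\log\big(p_{\eps^2}(x,x+z)/\n_{\eps^2}(z)\big)$. On each bounded set, $\ell_\eps$ is bounded below uniformly for small $\eps$. At each Lebesgue point $x$ of $\Psi$, we have $\liminf_{\eps\to0}\ell_\eps(x)\ge\Psi(x)$.
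\end{enumerate}
\end{lemma}

\begin{proof}
Davies' lemma \cite{Dav} states that $e^{\chi}P_\tau e^{-\chi}$ has norm at most $\exp(\tau\|\nabla\chi\|_\infty^2)$ on $L^2(\nu)$ for every bounded Lipschitz function $\chi$. Apply it to truncations of a linear function. By Fatou's lemma, for $\xi\in\R^d$ and $F_1,F_2\ge0$,
\begin{equation}\label{eq:Davies}
 \int e^{\xi\cdot(y-x)}F_1(x)F_2(y)\dd\nu_{0,\tau}\le e^{\tau|\xi|^2}\|F_1\|_{L^2(\nu)}\|F_2\|_{L^2(\nu)} .
\end{equation}
The choice $\xi=v/2\tau$, $F_i=f_ie^{\Psi/2}$ gives (1).

For (2), take $F_1=F_2=e^{-\kappa|x|^2/2}$ and average \eqref{eq:Davies} over a centred Gaussian $\xi$ with covariance $(4\tau)^{-1}\mathrm{Id}$. Since $|y|^2\le2|x|^2+2|x-y|^2$, we find for $\tau\le1/(16\kappa)$ that
\[
 \int\exp\Big(\frac{|x-y|^2}{16\tau}-\frac32\kappa|x|^2\Big)\dd\nu_{0,\tau}\le C.
\]
Jensen's inequality for $\rho_{0,\tau}$ now gives
\[
 \frac1{16\tau}\int|x-y|^2\dd\rho_{0,\tau}\le\F(\rho_0)+\frac32\kappa\int|x|^2\dd\rho_0+\log C.
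\]

For (3), suppose first that $\Psi$ is bounded. Then $p_t$ satisfies two-sided Gaussian bounds and parabolic H\"older estimates, with constants depending only on $d$ and $\sup|\Psi|$ \cite{St3}. This gives the uniform lower bound. The function $(t,z)\mapsto\eps^de^{-\Psi(x)}p_{\eps^2t}(x,x+\eps z)$ is the heat kernel, started at $0$, for the weight $e^{\Psi(x)-\Psi(x+\eps z)}$. At a Lebesgue point this weight tends to $1$ boundedly and in $L^1_\loc$. The rescaled kernels are locally equicontinuous in $\{t>0\}$, and their gradients are locally bounded in $L^2$ by Caccioppoli's inequality. So every limit solves the heat equation, has mass one, and obeys a Gaussian upper bound. It therefore equals $\n_t(z)$, and $\ell_\eps(x)\to\Psi(x)$.

In general, let $B$ be a large ball and let $p'$ be the kernel for $\Psi\one_B$. The two diffusions coincide until they leave $B$. For $t\le1$ and $x,y\in B$ at distance at least $1$ from $\partial B$, the strong Markov property gives
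\[
 p_t(x,y)\ge p'_t(x,y)-\sup_{s\le t,\,z\in\partial B}p'_s(z,y)\ge p_t'(x,y)-Ce^{-c/t}.
\]
The last term does not affect (3).
\end{proof}

\subsection*{A dynamic bound for the rate functional}
We write $|\dot\rho_t|$ for the metric speed of a curve in $\Ptwo(\R^d)$. The next lemma is one half of the Benamou--Brenier formula for the entropic cost, which is well known for regular potentials \cite{DLR,GLR}. Appendix~\ref{sec:app} contains a proof under \eqref{eq:A}.

\begin{lemma}\label{lem:dyn}
Let $\rho_0,\rho_1\in\Ptwo(\R^d)$ with $\F(\rho_0)<\infty$ and $I_\tau(\rho_1|\rho_0)<\infty$. Then $\F(\rho_1)<\infty$, and there is a $2$-absolutely continuous curve from $\rho_0$ to $\rho_1$ such that
\begin{equation}\label{eq:dyn}
 \frac1{4\tau}\int_0^1|\dot\rho_t|^2\dd t+\frac\tau4\int_0^1\G(\rho_t)\dd t\le I_\tau(\rho_1|\rho_0)-\frac12\F(\rho_1)+\frac12\F(\rho_0).
\end{equation}
\end{lemma}

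\section{Proof of the main result}\label{sec:proof}

\subsection{Upper bound}
Fix $\rho_0=g_0\nu$ with $\F(\rho_0)<\infty$. Let $\Phi$ be the $\Gamma$-upper limit of the left-hand side of \eqref{eq:Gamma}:
\[
 \Phi(\rho)=\sup_{\eps>0}\,\limsup_{\tau\to0}\,\inf_{W_2(\rho',\rho)<\eps}\Big(I_\tau(\rho'|\rho_0)-\frac{W_2^2(\rho_0,\rho')}{4\tau}\Big).
\]
It is lower semicontinuous. By a diagonal argument, Theorem~\ref{th:main}(ii) is equivalent to the inequality $\Phi\le\frac12\F-\frac12\F(\rho_0)$.

For a convex function $\varphi:\R^d\to\R$ and $c\in\R$, set
\[
 K_{\varphi,c}=\{\varphi>\tfrac12|x|^2-c\},\qquad
 T_{\varphi,c}(x)=\begin{cases}\nabla\varphi(x),&x\in K_{\varphi,c},\\ x,&x\notin K_{\varphi,c},\end{cases}
\]
\[
 \J(\varphi,c)=\int_{K_{\varphi,c}}\big(\Psi(\nabla\varphi)-\Psi-\log\det D^2\varphi\big)\dd\rho_0 .
\]
We call $(\varphi,c)$ \emph{regular} if $\varphi$ is smooth and uniformly convex, $\limsup_{|x|\to\infty}\varphi(x)/|x|^2<\frac12$, and $\rho_0\{\varphi=\frac12|x|^2-c\}=0$. We shall prove three claims.

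\begin{claim}\label{cl:kernel}
Let $\Psi\in b^{1/2}_{2d}$ and $R>0$. If $\varrho\ge0$ vanishes outside $B_R$ and $\varrho\log^+\varrho\in L^1$, then
\begin{equation}\label{eq:kernel}
 \lim_{\tau\to0}\int\varrho(x)\int_{B(x,R)}|k_\tau(x,y)|\dd y\dd x=0 .
\end{equation}
\end{claim}

\begin{claim}\label{cl:regular}
Suppose that \eqref{eq:kernel} holds for all such $R$ and $\varrho$. Then every regular pair satisfies $\Phi\big((T_{\varphi,c})_\#\rho_0\big)\le\frac12\J(\varphi,c)$.
\end{claim}

\begin{claim}\label{cl:dense}
If $\F(\rho_1)<\infty$, there are regular pairs $(\varphi_n,c_n)$ such that $(T_{\varphi_n,c_n})_\#\rho_0\to\rho_1$ in $W_2$ and $\limsup_n\J(\varphi_n,c_n)\le\F(\rho_1)-\F(\rho_0)$.
\end{claim}

Together with the lower semicontinuity of $\Phi$, they imply Theorem~\ref{th:main}(ii). The Besov condition is used only in the first claim.

\begin{proof}[Proof of Claim~\ref{cl:kernel}]
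We bound an average of $k_\tau$ from above by a variant of Nash's argument for the logarithm of the heat kernel \cite{Nash,FS}. Lemma~\ref{lem:heat}(1) supplies the opposite bound. The way we mollify $\Psi$ and balance the errors is reminiscent of the commutator argument in \cite{CET}. Constants may depend on $d$, $R$, $\varrho$ and local bounds for $\Psi$, but not on $\tau$, $x$ or the parameter $N$ below.

\emph{Step 1: smoothing the potential.} Let $\eta_\tau$ be a standard mollifier supported in $B_\tau$, and set
\[
 \tPsi=\Psi*\eta_\tau,\qquad\theta=e^{\tPsi-\Psi},\qquad
 f_\tau=\big(\tau^{-1}|\theta-1|^2+\tau|\nabla\tPsi|^2\big)\one_{B_{3R}} .
\]
Locally, $\theta$ lies between positive constants, and $\theta\to1$ in $L^2_\loc$. Both $\tPsi-\Psi$ and $\tau\nabla\tPsi$ are integrals of the increments $\delta_h\Psi$, $|h|\le\tau$, against weights of bounded total variation. Hence $\Psi\in b^{1/2}_{2d}$ gives $\|f_\tau\|_{L^d}\to0$. Put
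\[
 \Lambda_t(x)=t^{-d}\int_{B(x,2Rt)}f_\tau\dd z,\qquad u_\tau(x)=\int_0^1\Lambda_t(x)\dd t .
\]
We show that
\begin{equation}\label{eq:u}
 \int\varrho\,u_\tau\dd x\le C\|f_\tau\|_{L^d}\to0 .
\end{equation}
We may assume $f_\tau\ne0$. Let $M$ be the Hardy--Littlewood maximal function of $f_\tau/\|f_\tau\|_{L^d}$. As in \cite{Hed}, H\"older's inequality gives $\Lambda_t\le C\|f_\tau\|_{L^d}\min(M,1/t)$. Therefore
\[
 u_\tau\le C\|f_\tau\|_{L^d}(1+\log^+M).
\]
The weak $(1,1)$ inequality gives $\int_{B_R}\sqrt M\le C$, and Young's inequality gives $\frac12\varrho\log^+M\le\varrho\log^+\varrho+1+\sqrt M$. This proves \eqref{eq:u}.

\emph{Step 2: a differential inequality.} Let $m(z)$ be the probability density proportional to $(4R^2-|z|^2)_+^2$. Fix $x\in B_R$. For $0<t\le1$ set
\[
 m_t(z)=t^{-d}m\Big(\frac{z-x}t\Big),\qquad b_t(z)=\frac{z-x}t ,
\]
so that $\partial_tm_t+\dv(m_tb_t)=0$. Define
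\[
 w_t(z)=\log\frac{p_{\tau t}(x,z)}{\n_{\tau t}(z-x)}-\frac12\tPsi(z)-\frac12\Psi(x),\qquad
 Z_t=\int\theta m_t,\qquad \bar w_t=\frac1{Z_t}\int\theta m_tw_t .
\]
All integrals in this step are with respect to $\mathrm dz$, and we drop the index $t$.

The function $p=p_{\tau t}(x,\cdot)$ is continuously differentiable in $t>0$ with values in $H^1_\loc$, and it is locally bounded above and away from zero. We may thus test its equation with $me^{\tPsi}/p$. This yields
\[
 \int\theta m\,\partial_t\log p=\tau\int\theta m\,\nabla\log p\cdot(\nabla\log p-\nabla\tPsi)-\tau\int\theta\,\nabla m\cdot\nabla\log p .
\]
Substitute
\[
 \nabla\log p=\nabla w+\frac12\nabla\tPsi-\frac b{2\tau},\qquad
 \partial_t\log p=\partial_tw+\frac{|b|^2}{4\tau}-\frac d{2t}.
\]
The terms of order $1/\tau$ cancel. Since $b\cdot\nabla m+\frac dtm=-\partial_tm$, we obtain
\[
 \int\theta m\,\partial_tw=\int\theta m\Big(\tau|\nabla w|^2-b\cdot\nabla w-\frac\tau4|\nabla\tPsi|^2\Big)-\tau\int\theta\,\nabla m\cdot\Big(\nabla w+\frac12\nabla\tPsi\Big)-\frac12Z' .
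\]
Next, $Z\bar w'=\int\theta m\,\partial_tw+\int\theta(w-\bar w)\partial_tm$. The continuity equation gives $\int(w-\bar w)\partial_tm=\int m\,b\cdot\nabla w$. Hence
\begin{equation}\label{eq:Nash}
\begin{split}
 Z\,\frac{\mathrm d}{\mathrm dt}\Big(\bar w+\frac12\log Z\Big)
 &=\tau\int\theta m|\nabla w|^2-\frac\tau4\int\theta m|\nabla\tPsi|^2-\tau\int\theta\,\nabla m\cdot\Big(\nabla w+\frac12\nabla\tPsi\Big)\\
 &\quad+\int(\theta-1)\big[(w-\bar w)\partial_tm-m\,b\cdot\nabla w\big].
\end{split}
\end{equation}

Write $D^2=\int m|\nabla w|^2$. On $B(x,2Rt)$ we have
\[
 |b|\le C,\qquad m\le Ct^{-d},\qquad|\partial_tm|\le Ct^{-d-1},\qquad|\nabla m|^2\le Ct^{-d-2}m.
\]
We also use the weighted Poincar\'e inequality on the unit ball \cite{BS}: the $L^2$-distance of $f\in H^1(B_1)$ from its mean is at most $C\|(1-|z|)\nabla f\|_{L^2(B_1)}$. The mean may be replaced by the average against any bounded probability density, at the cost of a constant. After scaling, this gives
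\[
 \int_{B(x,2Rt)}|w-\bar w|^2\le Ct^{d+2}D^2 .
\]
By the Cauchy--Schwarz inequality, the right-hand side of \eqref{eq:Nash} is at least
\[
 c\tau D^2-C\Lambda_t-C\frac\tau t\Big(D+\sqrt{\Lambda_t/\tau}\Big)-C\sqrt{\tau\Lambda_t}\,D\ \ge\ -C\Big(\Lambda_t+\frac\tau{t^2}\Big).
\]
Fix $N\ge1$ and integrate over $[N\tau,1]$. As $Z$ is bounded below,
\begin{equation}\label{eq:int}
 \bar w_1+\tfrac12\log Z_1\ge\bar w_{N\tau}+\tfrac12\log Z_{N\tau}-Cu_\tau(x)-C/N .
\end{equation}

\emph{Step 3: the bound on the average.} The density $m_{N\tau}$ is supported in $B(x,2RN\tau)$. If $x$ is a Lebesgue point of $\Psi$, then $\tPsi\to\Psi(x)$ uniformly on this ball, and $Z_{N\tau}\to1$. Apply Lemma~\ref{lem:heat}(3) with $\eps^2=N\tau^2$. It shows that, for fixed $N$, the negative part of $\bar w_{N\tau}+\frac12\log Z_{N\tau}$ is uniformly bounded on $B_R$ and tends to $0$ almost everywhere. Also, $Z_1\to1$ uniformly in $x$. Integrate \eqref{eq:int} against $\varrho$ and use \eqref{eq:u}. Letting $\tau\to0$ and then $N\to\infty$, we obtain $\int\varrho\,(\bar w_1)^-\dd x\to0$.

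Now $w_1=-k_\tau(x,\cdot)+\frac12(\Psi-\tPsi)$, and $\Psi-\tPsi\to0$ in $L^1_\loc$. In terms of the measure
\[
 \mu_\tau=\one_{B_R}(x)\,\theta(y)\,m(y-x)\dd x\dd y ,
\]
whose mass tends to $|B_R|$, we have proved that
\begin{equation}\label{eq:mean}
 \limsup_{\tau\to0}\int\varrho(x)\,k_\tau(x,y)\dd\mu_\tau\le0 .
\end{equation}
In particular this holds for $\varrho=\one_{B_R}$.

\emph{Step 4: the opposite bound.} Let $\eps>0$ and $m^\eps(v)=\sup_{B(v,\eps)}m$. Apply Lemma~\ref{lem:heat}(1) with $f_1=\one_{B_R}$ and $f_2(y)=\theta(y)\one_{B_{R+\eps}}(y-v)$, and integrate against $m^\eps(v)\dd v$. For $x\in B_R$,
\[
 \int\n_\tau(y-x-v)\one_{B_{R+\eps}}(y-v)\,m^\eps(v)\dd v\ge m(y-x)\int_{B_\eps}\n_\tau .
\]
Moreover $\|f_2\|_{L^2}^2\to|B_{R+\eps}|$, locally uniformly in $v$. Letting $\tau\to0$ and then $\eps\to0$ gives $\limsup\int e^{-k_\tau}\dd\mu_\tau\le|B_R|$. Combined with \eqref{eq:mean} for $\varrho=\one_{B_R}$, this yields
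\[
 \int\big(e^{-k_\tau}-1+k_\tau\big)\dd\mu_\tau\to0 .
\]
The integrand is nonnegative, and $|k|\le\eps+C_\eps(e^{-k}-1+k)$ for every $\eps>0$. It follows that $\int|k_\tau|\dd\mu_\tau\to0$, and then that $\int(e^{k_\tau^-}-1)\dd\mu_\tau\to0$. For $A\ge1$, Young's inequality gives
\[
 \varrho\,k_\tau^-\le A\,k_\tau^-+(e^{k_\tau^-}-1)+\one_{\{\varrho>A\}}\,\varrho\log\varrho .
\]
Letting $\tau\to0$ and then $A\to\infty$, we get $\int\varrho\,k_\tau^-\dd\mu_\tau\to0$. By \eqref{eq:mean}, $\int\varrho\,|k_\tau|\dd\mu_\tau\to0$. Since $\theta(y)m(y-x)$ is bounded below for $x\in B_R$ and $|y-x|<R$, the claim follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:regular}]
Particles starting in a bounded set are sent to a nearly Gaussian cloud around the image point; such competitors were used in \cite{Pal}. All other particles move freely.

For $v\in B_1$ put $\varphi_v(x)=\varphi(x)+v\cdot x$ and $K_v=K_{\varphi_v,c}$. These sets lie in a fixed ball $B$, and $\rho_0(K_v\triangle K_0)\to0$ as $v\to0$. Fix $\eps>0$. Let $\xi$ be a random vector with a bounded, compactly supported density $\phi$, whose entropy relative to the standard Gaussian is at most $\eps$:
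\[
 \E\big[\log\phi(\xi)+\tfrac d2\log2\pi+\tfrac12|\xi|^2\big]\le\eps .
\]
Set
\[
 Y=\nabla\varphi(x)+v+\sqrt{2\tau}\,D^2\varphi(x)^{1/2}\xi .
\]
Define a coupling $\gamma$ with first marginal $\rho_0$ as follows. Given $x\in K_v$, the point $y$ has the law of $Y$. Given $x\notin K_v$, it has the law $p_\tau(x,\cdot)\nu$. Let $\rho^{\tau,v}$ be the second marginal. By Lemma~\ref{lem:heat}(2), it lies in $\Ptwo(\R^d)$ for small $\tau$, and $\int|y-T_{\varphi,c}(x)|^2\dd\gamma\to0$ as $(\tau,v)\to0$. Thus
\begin{equation}\label{eq:conv}
 \rho^{\tau,v}\to(T_{\varphi,c})_\#\rho_0\quad\text{in }W_2\text{ as }(\tau,v)\to0 .
\end{equation}
Only the points $x\in K_v$ contribute to $H(\gamma|\rho_{0,\tau})$. By \eqref{eq:k},
\begin{equation}\label{eq:Iup}
\begin{split}
 I_\tau(\rho^{\tau,v}|\rho_0)\le\int_{K_v}\E\Big[&\log\phi(\xi)+\frac d2\log2\pi-\frac12\log\det D^2\varphi(x)\\
 &+\frac{|x-Y|^2}{4\tau}+\frac{\Psi(Y)-\Psi(x)}2+k_\tau(x,Y)\Big]\dd\rho_0(x).
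\end{split}
\end{equation}

To bound $W_2$ from below, let $\hat\varphi=\max(\varphi_v,\frac12|x|^2-c)$. Both $\hat\varphi$ and its Legendre transform $\hat\varphi^*$ differ from $\frac12|\cdot|^2$ by bounded functions, and
\[
 \frac12W_2^2(\rho_0,\rho^{\tau,v})\ge\int\Big(\frac12|x|^2-\hat\varphi(x)+\frac12|y|^2-\hat\varphi^*(y)\Big)\dd\gamma .
\]
We have $\hat\varphi^*\le\min(\varphi_v^*,\frac12|y|^2+c)$. So for $x\notin K_v$ the integrand is nonnegative, whatever $y$ is. For $x\in K_v$ and $y=Y$ it is at least
\[
 \tfrac12|x-Y|^2-\big(\varphi(x)+\varphi^*(Y-v)-x\cdot(Y-v)\big)=\tfrac12|x-Y|^2-\tau|\xi|^2+O(\tau^{3/2}).
\]
Here we expanded the smooth function $\varphi^*$ at $\nabla\varphi(x)$, where its gradient is $x$ and its Hessian is $D^2\varphi(x)^{-1}$. Combining this with \eqref{eq:Iup}, we obtain
\begin{equation}\label{eq:almost}
 I_\tau(\rho^{\tau,v}|\rho_0)-\frac{W_2^2(\rho_0,\rho^{\tau,v})}{4\tau}\le\frac12\J(\varphi,c)+\eps+r_\tau(v)+o(1)
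\end{equation}
as $(\tau,v)\to0$, where
\[
 r_\tau(v)=\int_B\E\big[\,|k_\tau(x,Y)|+|\Psi(Y)-\Psi(\nabla\varphi(x))|\,\big]\dd\rho_0(x).
\]

It remains to choose $v$. Let $v$ be uniformly distributed in $B_s$ and independent of $\xi$, where $\sqrt\tau\le s\le1$. Then, for each $x\in B$, the law of $Y$ has density at most $Cs^{-d}$ and is supported in $B(\nabla\varphi(x),Cs)$. For a suitable fixed $R$, the mean of $r_\tau(v)$ is therefore at most
\[
 Cs^{-d}\int_B\int_{B(x,R)}|k_\tau(x,y)|\dd y\dd\rho_0(x)
 +C\int_Bs^{-d}\int_{B(\nabla\varphi(x),Cs)}|\Psi(y)-\Psi(\nabla\varphi(x))|\dd y\dd\rho_0(x).
\]
The Lebesgue density of $\rho_0$ is in $L\log L$ on $B$. By \eqref{eq:kernel}, the first term tends to $0$ if $s=s(\tau)\to0$ slowly enough. The second term then tends to $0$ by Lebesgue's differentiation theorem, because $\nabla\varphi$ is a diffeomorphism. Hence there are $v_\tau\to0$ with $r_\tau(v_\tau)\to0$. The claim follows from \eqref{eq:conv} and \eqref{eq:almost}, since $\eps$ is arbitrary.
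\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:dense}]
The normalised restrictions of $\rho_1$ to large balls converge to $\rho_1$ in $W_2$ and in free energy. So we may assume that $\rho_1=g_1\nu$ has compact support. By Brenier's theorem, $\rho_1=(\nabla\varphi_0)_\#\rho_0$ for a convex Lipschitz function $\varphi_0$. Let $D^2\varphi_0$ denote the absolutely continuous part of its Hessian. McCann's change of variables formula \cite[Theorem~4.4]{McC} gives, $\rho_0$-almost everywhere,
\[
 \Psi(\nabla\varphi_0)-\Psi-\log\det D^2\varphi_0=\log g_1(\nabla\varphi_0)-\log g_0 .
\]
The right-hand side is in $L^1(\rho_0)$, with integral $\F(\rho_1)-\F(\rho_0)$. In particular, $\log\det D^2\varphi_0$ is $\rho_0$-integrable on bounded sets. As $c\to\infty$, the sets $K_{\varphi_0,c}$ increase to $\R^d$. Hence $\J(\varphi_0,c)\to\F(\rho_1)-\F(\rho_0)$, and $T_{\varphi_0,c}\to\nabla\varphi_0$ in $L^2(\rho_0)$. It therefore suffices to approximate $(\varphi_0,c)$ by regular pairs, for all $c$ outside a countable set.

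For $n\ge2$ let $\varphi_n=\varphi_0*\eta_{\eps_n}+\frac1{2n}|x|^2$, where $\eps_n\le1/n$ is so small that
\begin{equation}\label{eq:logdet}
 \int_{B_n}\big(\log\det D^2\varphi_0-\log\det D^2\varphi_n\big)^+\dd\rho_0\le\frac1n .
\end{equation}
This is possible by dominated convergence. Indeed, $D^2(\varphi_0*\eta_\eps)\to D^2\varphi_0$ almost everywhere as $\eps\to0$, and the integrand is at most $|\log\det D^2\varphi_0|+d\log n$.

For all but countably many $c$, the set $\{\varphi_n=\frac12|x|^2-c\}$ is $\rho_0$-null for $n=0$ and for every $n\ge2$. Fix such a $c$. Then the pairs $(\varphi_n,c)$, $n\ge2$, are regular, the sets $K_{\varphi_n,c}$ lie in a fixed ball $B$, and their indicators converge $\rho_0$-almost everywhere to that of $K_{\varphi_0,c}$. Since $\nabla\varphi_n\to\nabla\varphi_0$ almost everywhere and boundedly on $B$, we get $T_{\varphi_n,c}\to T_{\varphi_0,c}$ in $L^2(\rho_0)$.

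The measures $(\nabla\varphi_n)_\#(\rho_0|_B)$ are supported in a fixed ball. By \eqref{eq:logdet} their entropies are bounded above, so their densities are equi-integrable. Lusin's theorem now shows that $\Psi(\nabla\varphi_n)\to\Psi(\nabla\varphi_0)$ in $L^1(\rho_0|_B)$. Using \eqref{eq:logdet} once more, we conclude that $\limsup_n\J(\varphi_n,c)\le\J(\varphi_0,c)$.
\end{proof}

\subsection{Lower bound}
Once Lemma~\ref{lem:dyn} is available, the argument is that of \cite{DLR,EMR}.

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Every curve from $\rho_0$ to $\rho$ satisfies $\int_0^1|\dot\rho_t|^2\dd t\ge W_2^2(\rho_0,\rho)$. So \eqref{eq:dyn} gives
\[
 I_\tau(\rho|\rho_0)-\frac{W_2^2(\rho_0,\rho)}{4\tau}\ge\frac12\F(\rho)-\frac12\F(\rho_0)
\]
for all $\tau>0$ and $\rho\in\Ptwo(\R^d)$. It remains to recall that $\F$ is lower semicontinuous for $W_2$, and also for weak convergence if $\nu$ is finite.
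\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

By the superposition principle \cite[Theorems~8.2.1 and~8.3.1]{AGS}, the curve in Lemma~\ref{lem:dyn} consists of the time marginals of a random path $\omega\in H^1([0,1];\R^d)$ with $\E\int_0^1|\dot\omega_t|^2\dd t=\int_0^1|\dot\rho_t|^2\dd t$. Put $V=\omega_1-\omega_0$ and $\bar\rho=\int_0^1\rho_t\dd t$. Since $\G$ is convex, \eqref{eq:dyn} gives
\begin{equation}\label{eq:Lag}
 \frac1{4\tau}\E\int_0^1|\dot\omega_t-V|^2\dd t+\frac1{4\tau}\E|V|^2+\frac\tau4\G(\bar\rho)\le I_\tau(\rho_1|\rho_0)-\frac12\F(\rho_1)+\frac12\F(\rho_0).
\end{equation}
Note that $\E|V|^2\ge W_2^2(\rho_0,\rho_1)$. Along a recovery sequence the paths must therefore be nearly straight, which forces $\bar\rho$ to be regular. The Fisher information forces $\mathrm d\bar\rho/\mathrm d\nu$ to be regular as well. The next lemma turns these two facts into regularity of $\nu$.

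\begin{lemma}\label{lem:cross}
Let $J=[s_0,s_1]$, and let $X$ be a random element of $H^1(0,1)$ with $X_0\le s_0$. Put $U=X_1-X_0$ and
\[
 \beta=\E\int_0^1|\dot X_t-U|^2\dd t+\P(U<1,\ X\text{ meets }J),\qquad a(s)=\E\big[U^{-1};\,U\ge1,\ X_1>s\big].
\]
Suppose that on $J$ the measure $\int_0^1\Law(X_t)\dd t$ has density $f^2u^2$, where $0\le f\le A$ and $0\le u\in H^1(J)$. Then, for $0<h<s_1-s_0$,
\[
 a(s_1)\int_{s_0}^{s_1-h}|\delta_hf|^2\dd s\le C_A\Big(\beta+h\,\P(X_1\in J)+h^2\int_J|u'|^2\dd s\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma=f^2u^2$, and let $\zeta$ be a Borel function with $|\zeta|\le1$ that vanishes outside $J$. On the event $\{U\ge1\}$,
\[
 \int_0^1\zeta(X_t)\dd t=\frac1U\int_{X_0}^{X_1}\zeta\dd s-\frac1U\int_0^1\zeta(X_t)(\dot X_t-U)\dd t .
\]
Taking expectations, and bounding the contribution of $\{U<1\}$ by $\beta$, we get
\[
 \int_J\zeta\,(\sigma-a)\le\beta+\sqrt\beta\,\Big(\int_J\zeta^2\sigma\Big)^{1/2}.
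\]
Choose $\zeta=(\sigma-a)/(\sigma+a)$ on $J$, with $0/0=0$. Then $Q=\int_J(\sigma-a)^2/(\sigma+a)$ satisfies $Q\le\beta+\sqrt{\beta Q}$, so $Q\le3\beta$. Hence the function $e=fu-\sqrt a$ satisfies $\int_Je^2\le Q\le3\beta$. Now write
\[
 \sqrt a\,\delta_hf=f\cdot\big(\delta_h\sqrt a+\delta_he-f(\cdot+h)\,\delta_hu\big)-e\,\delta_hf .
\]
On $[s_0,s_1-h]$ we have $\int|\delta_hu|^2\le h^2\int_J|u'|^2$. As $a$ is nonincreasing,
\[
 \int|\delta_h\sqrt a|^2\le\int|\delta_ha|\le h\big(a(s_0)-a(s_1)\big)\le h\,\P(X_1\in J).
\]
Since $a\ge a(s_1)$ on $J$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(i)]
Suppose that $\psi\in b^{1/2}_2$. The heat kernel of $\Psi$ is the product of that of $\psi$ and a Gaussian kernel in the remaining variables. So $k_\tau(x,y)$ is the corresponding function for $\psi$, evaluated at $(x_1,y_1)$. The first marginal of a compactly supported $L\log L$ density is again in $L\log L$. Thus \eqref{eq:kernel} follows from Claim~\ref{cl:kernel} in dimension one. Claims~\ref{cl:regular} and~\ref{cl:dense} and Theorem~\ref{th:main}(i) now give \eqref{eq:Gamma}.

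For the converse, fix an interval $J=[s_0,s_1]$. Let $\rho_0=g_0\nu$, where $\sqrt{g_0}$ is smooth with compact support in $\{x_1<s_0-2\}$. Let $\rho_1$ be uniform on a ball in $\{x_1>s_1\}$. Assume that a recovery sequence $\rho_1^\tau\to\rho_1$ exists. Since $\liminf\F(\rho_1^\tau)\ge\F(\rho_1)$, the inequality \eqref{eq:Lag} for the pair $(\rho_0,\rho_1^\tau)$ gives
\[
 \E\int_0^1|\dot\omega_t-V|^2\dd t=o(\tau),\qquad\G(\bar\rho)=o(1/\tau).
\]

Apply Lemma~\ref{lem:cross} to the first coordinate $X$ of $\omega$. If $U<1$ and $X_t\in J$, then $X_t-X_0-tU\ge1$, and hence $\int_0^1|\dot X-U|^2\ge1$. So $\beta=o(\tau)$. With probability tending to one, $X_1>s_1$ and $2\le U\le C$. Thus $\P(X_1\in J)\to0$ and $a(s_1)\ge c>0$. Writing $\bar\rho=\bar g\nu$, we may take $f=e^{-\psi/2}$ and $u(s)=\|\sqrt{\bar g}(s,\cdot)\|_{L^2(\R^{d-1})}$. Then $\int_J|u'|^2\le C\G(\bar\rho)=o(1/\tau)$. With $h=\tau$, the lemma yields
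\[
 \int_{s_0}^{s_1-\tau}|\delta_\tau e^{-\psi/2}|^2\dd s=o(\tau).
\]
If this holds for every $J$, then $\psi\in b^{1/2}_2$, because $\psi$ is locally bounded. So if $\psi\notin b_2^{1/2}$, then for some $J$ there is no recovery sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(ii)]
Let $\Psi(x)=\psi(|x|)$, where $\psi$ is smooth on $(0,\infty)$, vanishes for $s=0$ and for large $s$, and
\[
 \psi(s)=\frac{\sin\big(\log^7(1/s)\big)}{\log(1/s)}\qquad\text{for }0<s\le\tfrac12 .
\]
Then $\Psi$ is continuous, and $|\psi'(s)|\le Cs^{-1}\log^5(1/s)$ near $0$. Hence $\Psi\in W^{1,q}$ for $1\le q<d$, and \eqref{eq:Sob} gives $\Psi\in b^{1/2}_q$ for $q<2d$.

Let $\rho_0$ have half of its mass uniformly distributed on $B(-10e_1,1)$, where $e_1$ is the first unit vector. Let the other half lie on $B_{1/2}$, with density proportional to $|x|^{-d}\log^{-3}(1/|x|)$. Then $\F(\rho_0)<\infty$, and
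\[
 \mu:=\rho_0(B_\tau)=cL^{-2},\qquad\text{where }L=\log(1/\tau).
\]
Let $\rho_1$ be uniform on $B(10e_1,1)$, and let $\rho_1^\tau\to\rho_1$. Suppose, for a contradiction, that $I_\tau(\rho_1^\tau|\rho_0)-W_2^2(\rho_0,\rho_1^\tau)/4\tau\le C$ along a sequence $\tau\to0$.

\emph{Step 1: isolating the particles that start in $B_\tau$.} Split the optimal coupling in \eqref{eq:I} according to whether $x\in B_\tau$. This gives decompositions $\rho_0=\mu\rho_0'+(1-\mu)\rho_0''$ and $\rho_1^\tau=\mu\rho_1'+(1-\mu)\rho_1''$ with
\begin{align*}
 \mu I_\tau(\rho_1'|\rho_0')+(1-\mu)I_\tau(\rho_1''|\rho_0'')&\le I_\tau(\rho_1^\tau|\rho_0),\\
 \mu\F(\rho_0')+(1-\mu)\F(\rho_0'')&\le\F(\rho_0)+\log2,\\
 \mu\F(\rho_1')+(1-\mu)\F(\rho_1'')&\ge\F(\rho_1^\tau)\ge-C .
\end{align*}
Apply \eqref{eq:Lag} to both pairs. Denote the objects belonging to the first pair by $\omega'$, $V'$, $\bar\rho'$. Let $\pi\in\Pi(\rho_0,\rho_1^\tau)$ be the mixture, with weights $\mu$ and $1-\mu$, of the two end point laws. Adding the two inequalities with these weights, we obtain
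\begin{equation}\label{eq:three}
 \E\int_0^1|\dot\omega'_t-V'|^2\dd t\le\frac{C\tau}\mu,\qquad\G(\bar\rho')\le\frac C{\tau\mu},\qquad\int|x-y|^2\dd\pi\le W_2^2(\rho_0,\rho_1^\tau)+C\tau .
\end{equation}
In particular, $\E|V'|^2\le C/\mu$.

\emph{Step 2: these particles must move.} Let $S=B_1\times\overline{B_2}$ and $\tilde S=B(-10e_1,1)\times B(10e_1,1)$. For small $\tau$ we have $\pi(\tilde S)\ge\frac14$. If $(x,y)\in S$ and $(\tilde x,\tilde y)\in\tilde S$, exchanging $y$ and $\tilde y$ lowers the quadratic cost by $2(x-\tilde x)\cdot(\tilde y-y)\ge88$. Perform this exchange on a mass $\pi(S)/4$ taken from each set. The last bound in \eqref{eq:three} then gives $\pi(S)\le C\tau$. Therefore
\[
 \P(|\omega_1'|\le2)\le C\tau/\mu .
\]

\emph{Step 3: the cost of leaving the origin.} Apply Lemma~\ref{lem:cross} with
\[
 X=|\omega'|,\qquad J=[r,2r],\qquad r=\tau L^6,\qquad h=\tau/7 .
\]
Since $|\omega_0'|\le\tau$, we have $|V'|-2\tau\le U\le|V'|$, and so $U^2\ge|V'|^2-4\tau|V'|$. As $|\dot X|\le|\dot\omega'|$,
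\[
 \E\int_0^1|\dot X_t-U|^2\dd t=\E\Big[\int_0^1\dot X_t^2\dd t-U^2\Big]\le\E\int_0^1|\dot\omega_t'-V'|^2\dd t+4\tau\E|V'|\le\frac{C\tau}\mu .
\]
Step 2 gives $\P(U<1)\le C\tau/\mu$. Hence $\beta\le C\tau L^2$. By the Cauchy--Schwarz inequality,
\[
 a(2r)=\E[U^{-1};U\ge1]\ge\frac{\P(U\ge1)^2}{\E|U|}\ge c\sqrt\mu\ge\frac cL .
\]
Writing $\bar\rho'=\bar g\nu$, we may take
\[
 f(s)=(s/r)^{(d-1)/2}e^{-\psi(s)/2},\qquad u(s)=r^{(d-1)/2}\,\|\sqrt{\bar g}(s\,\cdot)\|_{L^2(\mathbb S^{d-1})} .
\]
Then $f\le C$ on $J$, and $\int_J|u'|^2\le C\G(\bar\rho')\le CL^2/\tau$. The lemma yields
\begin{equation}\label{eq:upper}
 \int_r^{2r-h}|\delta_hf|^2\dd s\le C\tau L^3 .
\end{equation}

On the other hand, $\log(1/s)=(1+o(1))L$ on $J$. The phase $\log^7(1/s)$ therefore has derivative of order $1/\tau$ there, and its decrease over a step $h$ lies in $[\frac13,2]$ for small $\tau$. Let $\Theta(s)$ be the mean of the phases at $s$ and $s+h$. The addition formula for the sine gives
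\[
 |\delta_hf(s)|\ge cL^{-1}|\cos\Theta(s)|-Ch/r .
\]
Here $h/r=O(L^{-6})$. Moreover $\Theta$ is monotone, $|\Theta'|$ is of order $1/\tau$, and $\Theta$ runs through many periods on $J$. So the integral in \eqref{eq:upper} is at least $crL^{-2}=c\tau L^4$. This contradicts \eqref{eq:upper} for small $\tau$.
\end{proof}

\appendix

\section{The dynamic bound for rough potentials}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:dyn}]
Let $\gamma$ be optimal in \eqref{eq:I}, and let $h$ be its density with respect to $\nu_{0,\tau}$. Then $\log h=\log g_0(x)+\log(\mathrm d\gamma/\mathrm d\rho_{0,\tau})$ lies in $L^1(\gamma)$, and
\[
 \int\log h\dd\gamma=\F(\rho_0)+I_\tau(\rho_1|\rho_0).
\]
The measure $\rho_1$ is absolutely continuous, say $\rho_1=g_1\nu$, and $g_1(y)\nu_{0,\tau}$ is a probability measure because $p_\tau$ is symmetric. Thus $\log h$ is the sum of $\log g_1(y)$ and the log-density of $\gamma$ with respect to this measure. Both terms have integrable negative parts, so $\F(\rho_1)<\infty$. Denote the left-hand side of \eqref{eq:dyn} by $\mathcal A$. We have to find a curve with
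\begin{equation}\label{eq:goal}
 \mathcal A\le\int\log h\dd\gamma-\frac12\F(\rho_0)-\frac12\F(\rho_1).
\end{equation}
We do this for every coupling $\gamma=h\,\nu_{0,\tau}$ with $\log h\in L^1(\gamma)$ whose marginals lie in $\Ptwo(\R^d)$ and have finite free energy.

Suppose first that $g_0$ and $g_1$ are bounded and compactly supported. Since $p_\tau$ is continuous and strictly positive, the Schr\"odinger system
\[
 g_0=f_0\,P_\tau f_1,\qquad g_1=f_1\,P_\tau f_0
\]
has a solution consisting of bounded, nonnegative, compactly supported functions \cite{Beu,Leo14}. Put $H^*=\int\log f_0\dd\rho_0+\int\log f_1\dd\rho_1$. Then $\int\log h\dd\gamma-H^*$ is the entropy of $\gamma$ relative to the probability measure $f_0(x)f_1(y)\nu_{0,\tau}$, so it is nonnegative.

Let $\alpha_t=P_{\tau t}f_0$, $\beta_t=P_{\tau(1-t)}f_1$ and $\rho_t=\alpha_t\beta_t\nu$. This curve joins $\rho_0$ to $\rho_1$ and solves the continuity equation with velocity $\tau\nabla\log(\beta_t/\alpha_t)$. For $\phi_\eps(s)=(s+\eps)\log(s+\eps)-\eps\log\eps$ and $0<t<1$, the heat equations for $\alpha$ and $\beta$ give
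\[
 \frac{\mathrm d}{\mathrm dt}\int\alpha_t\,\phi_\eps(\beta_t)\dd\nu=\tau\int\alpha_t\frac{|\nabla\beta_t|^2}{\beta_t+\eps}\dd\nu .
\]
Integrate in time and let $\eps\to0$. Doing the same with $\alpha$ and $\beta$ exchanged, we find
\[
 \tau\int_0^1\!\!\int|\nabla\log\beta_t|^2\dd\rho_t\dd t=H^*-\F(\rho_0),\qquad
 \tau\int_0^1\!\!\int|\nabla\log\alpha_t|^2\dd\rho_t\dd t=H^*-\F(\rho_1).
\]
By \cite[Theorem~8.3.1]{AGS}, the curve is $2$-absolutely continuous, and its speed is at most the $L^2(\rho_t)$-norm of the velocity. Also, $\G(\rho_t)=\int|\nabla\log(\alpha_t\beta_t)|^2\dd\rho_t$. The parallelogram law now gives $\mathcal A\le H^*-\frac12\F(\rho_0)-\frac12\F(\rho_1)$, which implies \eqref{eq:goal}.

In general, let $\gamma^n$ be the normalised restriction of $\gamma$ to $\{h\le n\}\cap(B_n\times B_n)$. Its marginals $\rho_i^n$ have bounded, compactly supported densities, and they converge to $\rho_i$ in $W_2$. The entropy of $\gamma^n$ relative to $\nu_{0,\tau}$ tends to $\int\log h\dd\gamma$, and $\liminf_n\F(\rho_i^n)\ge\F(\rho_i)$. So the curves constructed above for $\gamma^n$ satisfy \eqref{eq:goal} up to an error $o(1)$. They are bounded and uniformly $\frac12$-H\"older in $W_2$. By \cite[Proposition~3.3.1]{AGS}, a subsequence converges weakly at every time to a curve from $\rho_0$ to $\rho_1$. Both terms of $\mathcal A$ are lower semicontinuous under this convergence, and \eqref{eq:goal} follows.
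\end{proof}

\begin{thebibliography}{ADPZ11}

\bibitem[ADPZ11]{ADPZ} S.~Adams, N.~Dirr, M.~A. Peletier and J.~Zimmer, From a large-deviations principle to the Wasserstein gradient flow: a new micro-macro passage, \emph{Comm. Math. Phys.} 307 (2011), 791--815.

\bibitem[AGS08]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[Beu60]{Beu} A.~Beurling, An automorphism of product measures, \emph{Ann. of Math.} 72 (1960), 189--200.

\bibitem[BS88]{BS} H.~P. Boas and E.~J. Straube, Integral inequalities of Hardy and Poincar\'e type, \emph{Proc. Amer. Math. Soc.} 103 (1988), 172--176.

\bibitem[CET94]{CET} P.~Constantin, W.~E and E.~S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem[CT21]{CT} G.~Conforti and L.~Tamanini, A formula for the time derivative of the entropic cost and applications, \emph{J. Funct. Anal.} 280 (2021); arXiv:1912.10555.

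\bibitem[Dav87]{Dav} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem[DLR13]{DLR} M.~H. Duong, V.~Laschos and M.~Renger, Wasserstein gradient flows from large deviations of many-particle limits, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 1166--1188.

\bibitem[EMR15]{EMR} M.~Erbar, J.~Maas and M.~Renger, From large deviations to Wasserstein gradient flows in multiple dimensions, \emph{Electron. Commun. Probab.} 20 (2015), no.~89.

\bibitem[FS86]{FS} E.~B. Fabes and D.~W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem[GLR17]{GLR} I.~Gentil, C.~L\'eonard and L.~Ripani, About the analogy between optimal transport and minimal entropy, \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017); arXiv:1510.08230.

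\bibitem[Hed72]{Hed} L.~I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem[JKO98]{JKO} R.~Jordan, D.~Kinderlehrer and F.~Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\bibitem[L\'eo07]{Leo07} C.~L\'eonard, A large deviation approach to optimal transport, arXiv:0710.1461.

\bibitem[L\'eo14]{Leo14} C.~L\'eonard, A survey of the Schr\"odinger problem and some of its connections with optimal transport, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1533--1574.

\bibitem[McC97]{McC} R.~J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem[MTV23]{MTV} L.~Monsaingeon, L.~Tamanini and D.~Vorotnikov, The dynamical Schr\"odinger problem in abstract metric spaces, \emph{Adv. Math.} 426 (2023); arXiv:2012.12005.

\bibitem[Nas58]{Nash} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

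\bibitem[NPPT26]{NPPT} L.~Nenna, B.~Pass, P.~Pegon and L.~Tocquec, First-order $\Gamma$-expansion for entropic optimal transport with non-degenerate costs, arXiv:2610.10257.

\bibitem[Pal24]{Pal} S.~Pal, On the difference between entropic cost and the optimal transport cost, \emph{Ann. Appl. Probab.} 34 (2024); arXiv:1905.12206.

\bibitem[PRV13]{PRV} M.~A. Peletier, D.~R.~M. Renger and M.~Veneroni, Variational formulation of the Fokker--Planck equation with decay: a particle approach, \emph{Commun. Contemp. Math.} 15 (2013), 1350017.

\bibitem[Stu94]{St1} K.-T. Sturm, Analysis on local Dirichlet spaces I. Recurrence, conservativeness and $L^p$-Liouville properties, \emph{J. Reine Angew. Math.} 456 (1994), 173--196.

\bibitem[Stu96]{St3} K.-T. Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack inequality, \emph{J. Math. Pures Appl.} 75 (1996), 273--297.

\end{thebibliography}

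\end{document}
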